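# Phase-Incoherent Cooper Pairs Set the Critical Resistance of Homogeneously Disordered Thin Films

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the conductivity $\sigma$ and the zero-bias tunneling conductance $G$ of a weakly disordered film near $H_{c2}(0)$, to all orders in the interaction between pair fluctuations and in the pinning. Both are controlled by the total pair weight $p$ and by the part $q$ of it that is slow on the time scale $\hbar/T$. Up to an Altshuler–Aronov term whose order we determine, $\sigma/\sigma_n=1+\frac23(4q-p)+\sigma_{\rm pin}/\sigma_n$ with $\sigma_{\rm pin}\ge0$, and $G/G_n=1-p-q$. These relations contain the one-loop result of Galitski and Larkin and the flux-flow law of Caroli and Maki as limits, and they hold in the critical region between the two. There are three consequences: 1) the tunneling conductance places a parameter-free upper bound on the resistance, 2) pairs that have lost phase coherence raise the resistance instead of forming a Bose metal, and 3) at a crossing of the isotherms in the critical region, $1/R_c=1/R_n-[\ln(2\pi R_Q/R_N)+C]/3\pi R_Q$, where $C$ is independent of $R_N$ at fixed scaled temperature and pinning. The last result explains why $R_c$ follows the normal resistance and lies slightly above it.

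---

In homogeneously disordered films, the resistance $R_c$ at the field-tuned transition is not the value $R_Q=\pi\hbar/2e^2$ expected for charge-$2e$ bosons (Fisher 1990). The starting point for this work is the analysis of Phillips and Dalidovich (2001), who identified three regularities in the data on Bi, MoGe and PbBi/Ge. First, $R_c$ tracks the normal sheet resistance $R_N$ and slightly exceeds it. Second, the critical field is close to $H_{c2}$ and proportional to the gap. Third, most of the density of states is present at the transition, 80% in one experiment (Hsu, Chervenak and Valles 1995). They inferred that electrons populate the insulator, and they proposed that a Bose metal of phase-incoherent pairs separates it from the superconductor. Later measurements confirmed that weakly disordered films form a distinct class (Steiner, Breznay and Kapitulnik 2008).

This inference does not determine $R_c/R_N$ or connect it with the tunneling data. Our two main results address these points. The first is a pair of identities for transport and tunneling that remain valid where perturbation theory in the pair field fails. The second is the law for $R_c$ that follows from them.

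Microscopic theory has so far approached the transition from either side. Above $H_{c2}(0)$, Galitski and Larkin (2001a) summed the one-loop diagrams and found a negative logarithmic correction to the conductivity at $T=0$. Their result has been confirmed and extended (Glatz, Varlamov and Vinokur 2011, Tikhonov, Schwiete and Finkel'stein 2012), and tunneling has been treated at the same order (Glatz, Varlamov and Vinokur 2012). The expansion breaks down in a window of relative width $\sim R_N/R_Q$, which is where the vortex solid is expected to melt (Blatter *et al.* 1994). Below this window, mean-field theory gives a positive flux-flow correction (Caroli and Maki 1967, Thompson 1970).

Within the window, the available results come from Ginzburg–Landau models. In the classical model without pinning, the conductivity is proportional to the mean squared order parameter (Ullah and Dorsey 1991, Blum and Moore 1997). In the quantum model, the pair conductivity of the disordered phase vanishes at $T=0$ order by order (Ikeda 1996, Ikeda 2003). The work closest to ours is that of Ishida and Ikeda (2002), who accounted for the trend of $R_c$ with $R_N$ using self-consistent and Gaussian approximations. We make no approximation for the pair correlator, and we keep the Maki–Thompson and density-of-states processes, which decide the sign of the effect.

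To state the results, set $\hbar=k_B=c=1$. Let $\nu$ be the density of states per spin, $D$ the diffusion constant and $\Delta_0$ the zero-temperature gap. The Drude conductivity is $\sigma_N=1/R_N=2e^2\nu D$, and the small parameter is

$$\lambda=\frac{1}{2\pi^2\nu D}=\frac{R_N}{2\pi R_Q}.$$

We allow electrons to be exchanged with local normal reservoirs at a rate $\Gamma$, which is zero for an isolated film. The Landau levels of the Cooperon are $E_n=(2n+1)\alpha+\Gamma$, with $\alpha=2eDH$. The distance from the mean-field transition is $h=\ln(E_0/\Delta_0)$, so that $H_{c2}=\Delta_0/2eD$ when $\Gamma=0$. Pinning is a static random correction $W$ to $h$, which may be nonlocal. Mesoscopic fluctuations alone give $W\sim\lambda$ (Spivak and Zhou 1995, Galitski and Larkin 2001b).

We assume that

$$\eta=\max\{|h|,\ T/\Delta_0,\ |W|,\ \lambda\ln(1/\lambda)\}\ll1,$$

and we neglect Zeeman splitting and particle–hole asymmetry. We also assume that the usual logarithmic corrections in the normal state are small. Hence "$T\to0$" means that $T\ll\lambda\Delta_0$ but that $T$ is not exponentially small.

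Let $\psi$ be the lowest-Landau-level part of the pair field. Its exact local correlator, averaged over the film, defines a spectrum $s(E)\ge0$:

$$P(\tau)=\frac{\langle\psi(\mathbf r,\tau)\psi^*(\mathbf r,0)\rangle}{\Delta_0^2}=\sum_\Omega P_\Omega e^{-i\Omega\tau}=\int_0^\infty\! dE\,s(E)\,\frac{\cosh[E(\tau-1/2T)]}{\cosh(E/2T)}.\tag{1}$$

The total and slow weights are

$$p=\int_0^{\Delta_0}\! dE\,s(E),\qquad q=\int_0^\infty\! dE\,s(E)\,\frac{E/T}{\sinh(E/T)},\qquad 0\le q\le p.\tag{2}$$

For $\Gamma\ll\Delta_0$, we will show that

$$\frac{\sigma}{\sigma_n}=1+\frac23(4q-p)+\frac{\sigma_{\rm pin}}{\sigma_n}+d_\sigma,\qquad\sigma_{\rm pin}\ge0,\tag{3}$$

$$\frac{G}{G_n}=1-p-q+d_G.\tag{4}$$

Here $\sigma_n=1/R_n$ and $G_n$ are the normal-state values at the same temperature, and $\sigma_{\rm pin}$ vanishes if $W=0$. The pair terms have relative corrections of order $\eta$ and $\Gamma/\Delta_0$, up to logarithms.

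The remainders $d_\sigma$ and $d_G$ are the changes that the pairs induce in the Altshuler–Aronov corrections. They are of order $\lambda p\Delta_0/(T+\Gamma)$ when $T+\Gamma\gg p\Delta_0$, and are then negligible. In the critical region of an isolated film they are of order $\lambda$, whereas $p\simeq\lambda\ln(1/\lambda)$. Nothing is assumed about the state of $\psi$, which may be a liquid, a crystal or a glass.

To derive these relations, we use the sigma model of a diffusive superconductor (Finkel'stein 1994, Feigel'man, Larkin and Skvortsov 2000), whose saddle point is the Usadel equation:

$$S=\frac{\pi\nu}{4}\int\! d^2r\,{\rm Tr}\Big[D(\partial Q)^2-4\big(\hat\epsilon+\tfrac12\Gamma\Lambda\big)\tau_3Q-4\hat\Delta Q\Big]+\frac{\nu}{g}\int\! d^2r\,d\tau\,|\Delta|^2.\tag{5}$$

The matrix $Q$ acts on Nambu and Matsubara indices and obeys $Q^2=1$. We have defined $\Lambda={\rm sgn}\,\hat\epsilon$, $\hat\Delta=\Delta\tau_++\Delta^*\tau_-$ and $\partial Q=\nabla Q-ie[\mathbf A\tau_3,Q]$, and $g$ is the BCS coupling. We write

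$$Q_{12}=Q_{21}^\dagger=B,\qquad Q_{11}=\Lambda\sqrt{1-BB^\dagger},\qquad Q_{22}=-\Lambda\sqrt{1-B^\dagger B},$$

where $B_{\epsilon\epsilon'}$ is nonzero only for $\epsilon\epsilon'>0$. Independent fluctuations of the diagonal blocks, and the Coulomb field that couples to them, are restored below.

Take $A_x=a(\tau)-Hy$, with a uniform probe $a(\tau)=ae^{-i\omega\tau}+{\rm c.c.}$ and $0<\omega\ll\Delta_0$. The probe raises the free energy per unit area by $\omega\sigma(i\omega)|a|^2$. Setting $B=0$ in Eq. (5) gives $\sigma=\sigma_N$. The terms of first and second order in $B$ are

$$S_2=\frac{\pi\nu}{2}\int\! d^2r\Big\{D\big\|\boldsymbol\Pi B-e\hat{\mathbf x}(\hat aB+B\hat a)\big\|^2+\sum_{\epsilon\epsilon'}\Big[\big(|\epsilon|+|\epsilon'|+\Gamma-2\mathcal A(\theta_\epsilon+\theta_{\epsilon'})\big)|B_{\epsilon\epsilon'}|^2-4\,{\rm Re}\,\Delta^*_{\epsilon-\epsilon'}B_{\epsilon\epsilon'}\Big]\Big\}.\tag{6}$$

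In this expression $\boldsymbol\Pi$ is the pair momentum in the static field, $\hat a$ is multiplication by $a(\tau)$, and $\mathcal A=De^2|a|^2$. The factor $\theta_\epsilon$ is one for $|\epsilon|<\omega$ and zero otherwise. It arises from $[\hat a,Q_{11}]$ and $[\hat a,Q_{22}]$, because for $|\epsilon|<\omega$ exactly one of $\epsilon\pm\omega$ differs in sign from $\epsilon$. Terms of order $a^2$ that transfer a frequency $\pm2\omega$ average to zero and will be dropped.

We label an allowed pair $(\epsilon,\epsilon')$ by $\Omega=\epsilon-\epsilon'$ and $z=|\epsilon+\epsilon'|\ge|\Omega|$. At fixed $\Omega$, the sum $2\pi T\sum$ over both signs of $\epsilon$ becomes $\int_{|\Omega|}^\infty dz$, with an error of order $T^2$. For $a=0$ the minimum of Eq. (6) is at $B=2c_n\Delta$, where $c_n(z)=1/(E_n+z)$. The action of a mode of $\Delta$ in level $n$ is then $(\nu/T)K_n(\Omega)\int d^2r|\Delta_\Omega|^2$, with

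$$K_n(\Omega)=\ln\big[(E_n+|\Omega|)/\Delta_0\big].$$

Only the modes with $n=0$ and $|\Omega|\ll\Delta_0$ are soft. The others are Gaussian to leading order. They contribute constants of order $\lambda$, which we absorb in $\sigma_n$, $G_n$ and $\Delta_0$.

For a slow field, the quartic terms of Eq. (5) give the free energy

$$\frac{\pi\nu T}{8}\sum_\epsilon\int\! d^2r\,\big[D(\nabla|B|^2)^2+(2|\epsilon|+\Gamma)|B|^4\big],\qquad B=\frac{2\psi}{E_0+2|\epsilon|}.$$

In the lowest level, $\nabla^2\ln|\psi|^2=-4eH$ away from the vortices. Multiplying by $|\psi|^4$ and integrating gives $D\int(\nabla|\psi|^2)^2=\alpha\int|\psi|^4$. The sum over $\epsilon$ is now elementary, and the soft action is

$$S_0=\nu\int\! d^2r\,d\tau\Big[\psi^*\Big(h+\frac{|\Omega|}{\Delta_0}+W\Big)\psi+\frac{|\psi|^4}{2\Delta_0^2}\Big].\tag{7}$$

This theory is strongly coupled near the transition, and we will not expand it. It has the Caldeira–Leggett form, so its correlators have Lehmann representations with nonnegative weights, as in Eq. (1).

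The essential observation is that the probe only moves the origin of $y$ by $u(\tau)=a(\tau)/H$. We therefore change variables to

$$\Delta(x,y,\tau)=\psi\big(x,y-u(\tau),\tau\big),\tag{8}$$

which has unit Jacobian. Moving frames are familiar from mean-field flux flow (Schmid 1966). Here the shift is applied to every configuration in the functional integral.

A constant $u$ is a symmetry of all terms except the pinning. Every other term that contains $a$ must consequently contain a frequency. Count $|\psi|^2/\Delta_0^2$, $h$, $W$ and each frequency over $\Delta_0$ as order $\eta$, so that Eq. (7) is of order $\eta^2$. To this order, the probe couples to $\psi$ only through the pinning and through terms that are quadratic in $\psi$ and linear in frequency. In particular, it drops out of the interaction. Higher Landau levels in the moving frame are driven with amplitude $O(\eta)\psi$ and react back only at order $\eta^3$. The strongly coupled problem is thus reduced to evaluating Eq. (6) on the field (8).

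Write $\Pi_x=\sqrt{\alpha/2D}\,(b+b^\dagger)$. The shift is a displacement of this oscillator:

$$\Delta=(1-\gamma^2/2)\psi+\gamma b^\dagger\psi+\dots,\qquad\gamma(\tau)=ea(\tau)\sqrt{2D/\alpha}.$$

The omitted $n=2$ component does not contribute at order $a^2$. There is no term linear in $a$, since $b+b^\dagger$ has no diagonal element. At second order, $K_0(\Omega)$ receives four corrections. To express them, define

$$\zeta=|\Omega|+\omega,\qquad w=\max(\omega-|\Omega|,0),\qquad L=\ln(E_1/E_0).$$

We need each correction to first order in the frequencies.

The first correction comes from the $a^2$ terms of Eq. (6), evaluated on $B=2c_0\psi$. The terms $\|\hat aB\|^2+\|B\hat a\|^2$ give $4\mathcal A\int_{|\Omega|}^\infty c_0^2\,dz$. Their cross term connects $(\epsilon,\epsilon')$ with $(\epsilon+\omega,\epsilon'+\omega)$. It gives $4\mathcal A\int_{|\Omega|}^\infty c_0(z)c_0(z+2\omega)\,dz$ when the signs are unchanged, and $4\mathcal Aw/E_0^2$ from the pairs with $-\omega<\epsilon,\epsilon'<0$. The allowed pairs with $|\epsilon|<\omega$ have measure $\omega+w$, so the $\theta$ terms give $-4\mathcal A(\omega+w)/E_0^2$. The sum is

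$$K^{(1)}=8\mathcal A\Big[\frac1{E_0}-\frac{\zeta}{E_0^2}\Big].\tag{9}$$

The second correction is of second order in the linear coupling, which takes $(n=0,\Omega)$ to $(n=1,\Omega\pm\omega)$ with matrix element $-\sqrt{2\alpha\mathcal A}$. A final state $z$ can be reached from $z+\omega$ and from $z-\omega$. The former is always allowed, while the latter requires $z>\zeta$. The amplitude is therefore $f(z)=2c_0(z)$ for $z>\zeta$, and $f=1/E_0$ on the strips $|\Omega\pm\omega|<z<\zeta$. The two strips have total width $2(\omega-w)$. Using

$$\int_0^\infty\! c_0c_1\,dz=\frac{L}{2\alpha},\qquad\int_0^\infty\! c_0^2c_1\,dz=\frac1{2\alpha E_0}-\frac{L}{4\alpha^2},$$

we obtain

$$K^{(2)}=-2\alpha\mathcal A\sum_\pm\int\! c_1f^2\,dz=\mathcal A\Big[-\frac8{E_0}+\frac{4L}{\alpha}+\frac{4\alpha(4\zeta-\omega+w)}{E_0^2E_1}\Big].\tag{10}$$

The third correction is the interference of the same amplitude with $\gamma b^\dagger\psi$:

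$$K^{(3)}=-4\mathcal A\sum_\pm\int\! c_1f\,dz=\mathcal A\Big[-\frac{8L}{\alpha}+\frac{8(2\zeta-\omega+w)}{E_0E_1}\Big].\tag{11}$$

The fourth is the cost of the weight that the shift transfers to $n=1$:

$$K^{(4)}=\frac{2\mathcal A}{\alpha}\sum_\pm\big[K_1(\Omega\pm\omega)-K_0(\Omega)\big]=\frac{4\mathcal A}{\alpha}\Big[L+\frac{|\Omega|+w}{E_1}-\frac{|\Omega|}{E_0}\Big].\tag{12}$$

We now add Eqs. (9)–(12) and use $E_1=E_0+2\alpha$. The constants and the terms proportional to $|\Omega|$ cancel, as gauge invariance requires, leaving

$$\delta K=\frac{4\mathcal A}{E_0^2E_1}\Big[\frac{(E_0+\alpha)^2}{\alpha}\,w-\alpha\,\omega\Big].\tag{13}$$

This is already of order $a^2$, so it is to be averaged with the exact weight $e^{-S_0}$. The free energy per unit area changes by $\nu\Delta_0^2\sum_\Omega P_\Omega\,\delta K$. With $E_0\simeq\Delta_0$, the corresponding conductivity is

$$\frac{\delta\sigma(i\omega)}{\sigma_N}=\frac{2}{E_1}\Big[\frac{(E_0+\alpha)^2}{\alpha}\,q(i\omega)-\alpha p\Big],\qquad q(i\omega)=\frac1\omega\sum_\Omega wP_\Omega.\tag{14}$$

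Equation (14) holds for arbitrary $\Gamma/\alpha$. For $\Gamma\ll\Delta_0$, its right-hand side is $\frac23[4q(i\omega)-p]$.

To take the dc limit, we use the Fejér integral

$$w=\pi T^2\int_0^{1/T}\!d\tau\,\frac{\cos\Omega\tau\,(1-\cos\omega\tau)}{\sin^2\pi T\tau}.$$

It puts $\omega q(i\omega)$ in Kubo form, with the correlator $\pi T^2P(\tau)/\sin^2\pi T\tau$ that is familiar from tunnel junctions (Ambegaokar, Eckern and Schön 1982). The dc limit of such a response is $1/2T$ times the integral of the correlator along $\tau=1/2T+it$. Hence

$$q(0)=\frac{\pi T}{2}\int_{-\infty}^\infty\! dt\,\frac{P(1/2T+it)}{\cosh^2\pi Tt}.$$

Inserting Eq. (1) and integrating over $t$ yields the $q$ of Eq. (2).

In the moving frame, the pinning energy $U$ depends on $u(\tau)$. Let $F=-\partial U/\partial u$ be the total pinning force. Expanding to second order in $u$ for a film of area $\mathcal S$ gives

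$$\omega\,\sigma_{\rm pin}(i\omega)=\frac{\langle\partial_u^2U\rangle-\int d\tau\,e^{i\omega\tau}\langle F(\tau)F(0)\rangle}{H^2\mathcal S}=\rho_s+\int\! d\mu(E)\,\frac{\omega^2}{\omega^2+E^2}.\tag{15}$$

The measure $\mu$ is nonnegative because $F$ is Hermitian. The constant $\rho_s$ is the superfluid stiffness, which is zero in a resistive state and positive in a superconductor. Thus $0\le\sigma_{\rm pin}\le\infty$. There is no interference with Eq. (13), since the pinning supplies the only term linear in $a$. This establishes the pair terms in Eq. (3).

Tunneling is simpler. For $\epsilon>0$, the local Green function is

$$N(\epsilon)=1-\tfrac12\sum_{\epsilon'>0}\langle|B_{\epsilon\epsilon'}|^2\rangle=1-2\sum_{\Omega<\epsilon}P_\Omega=1-p-\sum_{|\Omega|<\epsilon}P_\Omega,\tag{16}$$

where we used $P_\Omega=P_{-\Omega}$. The admittance to a normal electrode is $G(i\omega)/G_n=(2\pi T/\omega)\sum_{0<\epsilon<\omega}N(\epsilon)$. There are $w/2\pi T$ frequencies with $|\Omega|<\epsilon<\omega$, so that $G(i\omega)/G_n=1-p-q(i\omega)$. The same function $q(i\omega)$ therefore governs transport and tunneling, and Eq. (4) follows.

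It remains to restore the fluctuations of the diagonal blocks of $Q$. At wavelengths of order $\ell=\sqrt{D/\Delta_0}$, they only renormalize constants. At longer wavelengths they produce the corrections of Altshuler and Aronov (1985), which the pairs modify. The restriction $\epsilon\epsilon'>0$ is the projector $(1+\Lambda\otimes\Lambda)/2$. When $\Lambda$ is replaced in the two blocks by slowly varying matrices $\mathcal Q$ and $\mathcal Q'$, the damping term of Eq. (7) becomes an Andreev action,

$$-\frac{\pi\nu}{\Delta_0}\int\! d^2r\,{\rm Tr}\,(\psi^\dagger\mathcal Q\,\psi\,\mathcal Q').$$

This adds a term of order at most $p\Delta_0$ to the inverse diffuson. The Altshuler–Aronov correction is $\lambda$ times a logarithmic integral over frequencies above $T+\Gamma$. It consequently changes by $O[\lambda p\Delta_0/(T+\Gamma)]$ when $T+\Gamma\gg p\Delta_0$.

In the critical region of an isolated film, we instead measure frequencies in units of $\lambda\Delta_0$, $\psi$ in units of $\sqrt\lambda\,\Delta_0$ and lengths in units of $\ell/\sqrt\lambda$. The diffusion, frequency and Andreev terms then share the prefactor $\pi\nu D=1/2\pi\lambda$. Integrating out $\psi$ preserves this prefactor, because a unit area contains of order $1/\lambda$ vortices. The Coulomb field imposes neutrality, which introduces no scale. Its longest-wavelength part is a pure gauge that affects $G$ and $G_n$ alike.

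One loop in $\mathcal Q$ therefore suffices, and $d_\sigma$ and $d_G$ are $\lambda$ times functions of the scaled variables. They contain no $\ln(1/\lambda)$, since the Andreev term becomes negligible at large scaled frequency and the integrals converge there. The reaction of $\mathcal Q$ on $\psi$ involves only a fraction $O(\eta)$ of the momentum transfers in Eq. (7). This completes the derivation of Eqs. (3) and (4).

Two independent limits test the coefficients. In the Gaussian regime, $P_\Omega=\pi\lambda T/(h\Delta_0+|\Omega|)$. With $r=h\Delta_0/2\pi T$ and $\Psi$ the digamma function, we find

$$p=\lambda\Big[\ln\frac rh-\Psi(r)-\frac1{2r}\Big],\qquad q=\lambda\Big[r\Psi'(r)-1-\frac1{2r}\Big].$$

Since $\lambda\sigma_N=e^2/\pi^2$, Eq. (3) reproduces Eq. (13) of Galitski and Larkin (2001a), which is a sum of ten diagrams. For a static unpinned lattice, $p=q=|h|/\beta_A$ with $\beta_A=1.16$. Equation (3) then gives $\sigma/\sigma_n=1+1.72|h|$, the zero-temperature slope of Caroli and Maki (1967).

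The first consequence of the identities is obtained by eliminating $p$. Up to the remainders,

$$\Big(\frac{\sigma}{\sigma_n}-1\Big)-\frac23\Big(\frac{G}{G_n}-1\Big)=\frac{10}{3}\,q+\frac{\sigma_{\rm pin}}{\sigma_n}\ \ge\ 0.\tag{17}$$

This bound holds in every phase and at the transition itself. It is insensitive to the cutoff in Eq. (2). Indeed, $\sigma_n$ and $G_n$ may be replaced by values measured at any field with $\lambda,\,T/\Delta_0\ll h\ll1$, where $q$ and $\sigma_{\rm pin}$ are negligible. As an illustration, a density of states equal to 80% of normal implies $R_c\lesssim1.15R_n$. The nearly normal tunneling spectrum thus limits how far $R_c$ can rise above the normal resistance.

The second consequence concerns the Bose metal. Because $\sinh v\ge v$ for $v\ge0$, the kernel in Eq. (2) is at most $(2T/E)\tanh(E/2T)$. It follows that

$$q\le P_{\Omega=0}\equiv T\chi,$$

where $\chi$ is the local pair susceptibility. Unless $\chi$ grows as fast as $1/T$, $q$ vanishes as $T\to0$, while $p$ does not. In an unpinned film, Eq. (17) then becomes an equality, and both $\sigma$ and $G$ lie below their normal values.

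Pinning does not change this conclusion at any order of perturbation theory about the incoherent state, in agreement with Ikeda (2003). Long-time correlations are carried by the damping kernel, which decays as $\tau^{-2}$ and transports pair charge. The neutral operator $F$ needs two such kernels, so that $\langle F(\tau)F(0)\rangle\sim\tau^{-4}$ and $\sigma_{\rm pin}\sim T^2$.

Near $H_{c2}$, pairs without phase coherence therefore raise the resistance. More generally, Eq. (3) shows that a state with $R<R_n$ at $T\to0$ requires either a frozen fraction $q/p>1/4$ or Ohmic noise in the pinning force. This constrains theories of the anomalous metal (Kapitulnik, Kivelson and Spivak 2019) in the regime considered here. It does not exclude a phase glass (Dalidovich and Phillips 2002), or models with a fixed pair amplitude and gapped electrons (Levchenko, Liu and Varma 2026).

We turn finally to the critical resistance of an isolated film, $\Gamma=0$. In Eq. (7), set $\psi=\sqrt\lambda\,\Delta_0\phi$, $\Omega=\lambda\Delta_0\tilde\Omega$ and $d^2r=2\pi\ell^2d^2\rho$. The action becomes

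$$S_0=\frac1\pi\int\! d^2\rho\,d\tilde\tau\Big[\phi^*\Big(\frac h\lambda+|\tilde\Omega|+\frac W\lambda\Big)\phi+\frac12|\phi|^4\Big],\tag{18}$$

with one Landau state per unit area and a frequency cutoff $1/\lambda$. The projection onto the lowest level makes all spatial integrals finite.

A connected diagram with $k$ quartic vertices has degree of divergence $1-k$ in frequency, and insertions of $W$ lower the degree. The only divergent subdiagram is thus the tadpole, $\langle|\phi|^2\rangle=\ln(1/\lambda)+O(1)$. It is spatially uniform and so drops out of $F$. It shifts the mass by $2\ln(1/\lambda)$. Consequently, as $\lambda\to0$, the theory depends only on the statistics of $W/\lambda$ and on

$$X=\frac h\lambda+2\ln\frac1\lambda,\qquad Y=\frac{T}{\lambda\Delta_0}.$$

To all orders, $p/\lambda-\ln(1/\lambda)$, $q/\lambda$ and $\sigma_{\rm pin}/e^2$ are functions of these variables. We showed above that the same is true of $d_\sigma/\lambda$ and $d_G/\lambda$. Equation (3) now reads

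$$\sigma=\sigma_n+\frac{1}{2\pi R_Q}\Big[-\frac23\ln\frac1\lambda+\Phi(X,Y)\Big].\tag{19}$$

Isotherms cross where $\partial\sigma/\partial T=0$. The normal state contributes $T\,d\sigma_n/dT=\kappa/2\pi R_Q$, where the constant $\kappa$ is fixed by the normal-state interaction. The crossing condition is $Y\partial_Y\Phi+\kappa=0$, in which $\lambda$ does not appear. At any solution $X_c(Y)$, with $C=-\frac32\Phi(X_c,Y)$, we have

$$\frac1{R_c}=\frac1{R_n}-\frac{1}{3\pi R_Q}\Big[\ln\frac{2\pi R_Q}{R_N}+C\Big].\tag{20}$$

For given $Y$, $C$ is common to all films with the same normal-state interaction and symmetry whose pinning is purely mesoscopic. The quantity that such films share is $C$, rather than $R_c$.

The same scaling locates the critical field and fixes the tunneling conductance there. With errors of order $\lambda$,

$$\frac{H_{c2}-H_c}{H_{c2}}=2\lambda\ln\frac1\lambda,\qquad1-\frac{G_c}{G_n}=\lambda\ln\frac1\lambda,\qquad\frac{R_c}{R_n}-1=\frac23\lambda\ln\frac1\lambda.\tag{21}$$

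The Hartree approximation gives the same leading shift of $H_c$, and our argument shows that higher orders cannot alter these three coefficients. Since $R_n$ equals $R_N$ up to the usual small logarithms, Eq. (21) contains all three regularities noted by Phillips and Dalidovich. The critical field is just below $\Delta_0/2eD$, most of the density of states survives, and $R_c$ lies just above $R_N$. For sheet resistances from 0.9 to 8 k$\Omega$, the leading logarithm gives an excess resistance of 6% to 21%. These numbers are only indicative, because $\ln(1/\lambda)$ is not large in this range.

We have not computed $\Phi$ or the critical exponents. We take the existence of a crossing from experiment, and we have not shown that $C$ has a finite limit as $Y\to0$. Nor does the expansion reach fields far below $H_{c2}$ or films with $\lambda\sim1$.

Equations (3) and (4) can be tested without knowing $\Phi$. Continuing Eq. (16) to a bias $V$ at $T=0$ gives

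$$\frac{1}{G_n}\frac{dI}{dV}=1-p-\int_0^{e|V|}\!dE\,s(E).$$

The pair magnetization per unit area, $-\nu\Delta_0^2p/H$, measures $p$ independently. For a given magnetization, frozen pairs depress the zero-bias conductance twice as much as incoherent pairs do. Measurements of tunneling, magnetization and resistance on one film would therefore determine $p$, $q$ and $\sigma_{\rm pin}$ separately, and would show whether the pairs in a metallic state near $H_{c2}$ are frozen.
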